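# A Short Proof of the Continuity of the Complex Monge-Ampère Operator on Compact Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xing's theorem that the complex Monge-Ampère operator is continuous on $\mathcal E(X,\omega)$ under convergence in capacity, including its two assertions on weighted measures. One Cauchy-Schwarz inequality controls both the bounded case and the error made by truncation, and no earlier theorem on convergence in capacity is used. The proof also gives a Hölder stability estimate for Monge-Ampère measures.

*2020 Mathematics Subject Classification.* Primary 32W20, 32Q15.

## 1. Introduction

Throughout the paper $(X,\omega)$ is a connected compact Kähler manifold, $n=\dim_{\mathbb C}X$ and $V=\int_X\omega^n$. We write $PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic functions and put
$$\omega_u=\omega+dd^cu,\qquad \mathcal P=\{v\in PSH(X,\omega);\ -1\le v\le 0\}.$$
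Bedford and Taylor [BT1] defined the measure $\omega_u^n$ for bounded $u$. For general $u\in PSH(X,\omega)$ the same symbol denotes the non-pluripolar Monge-Ampère measure [BT2][GZ1]. The class $\mathcal E(X,\omega)$ of Guedj and Zeriahi consists of those $u$ for which this measure has total mass $V$. The capacity of a Borel set $E$ is $Cap_\omega(E)=\sup_{v\in\mathcal P}\int_E\omega_v^n$, and $u_j\to u$ in $Cap_\omega$ means that $Cap_\omega(|u_j-u|>\delta)\to0$ for every $\delta>0$.

The link between capacity and continuity of the Monge-Ampère operator was found by Xing.

**Theorem A. [X1].** *If a uniformly bounded sequence $u_j\in PSH(X,\omega)$ converges in $Cap_\omega$ to $u\in PSH(X,\omega)$, then $\omega_{u_j}^n\to\omega_u^n$ weakly.*

He later removed the boundedness assumption and allowed weights. The following is Theorem 1 of [X4].

**Theorem B. [X4].** *Let $u_j,u\in\mathcal E(X,\omega)$ with $u_j\to u$ in $Cap_\omega$. Then $\omega_{u_j}^n\to\omega_u^n$ weakly, and for every $0<p<\infty$:*

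(1) *For each test function $\psi$, the convergence $\int_X\psi\,(-v)^p\,\omega_{u_j}^n\to\int_X\psi\,(-v)^p\,\omega_u^n$ holds uniformly in $v\in\mathcal P$.*

(2) *If $v_j\in\mathcal P$ converges in $L^1(X)$ to $v\in\mathcal E(X,\omega)$, then $(-v_j)^p\,\omega_{u_j}^n\to(-v)^p\,\omega_u^n$ weakly.*

The proof in [X4] reduces the weak convergence to Theorem A. Its main step uses quasicontinuity to show that $\omega_{u_j}^n$ has uniformly small mass on $\{u_j\le-k\}$; see also Proposition 1.11 in [DH]. Assertions (1) and (2) are then deduced from two further convergence theorems, proved in [X3] and [X2].

The shortest later argument that we know is due to Darvas, Di Nezza and Lu ([DDL1], and Theorem 2.6 in [DDL2]). It also covers mixed products and big classes. It replaces the mass estimate by cut-off functions, and for this it needs an extension of Theorem A to varying quasicontinuous weights (Theorem 4.26 in [GZ3]). Its weights must converge in capacity, so (1) and (2) still require a separate argument.

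Here we prove all of Theorem B without any of these convergence theorems, in the following form.

**Theorem 1.** *Let $u_j\in PSH(X,\omega)$ converge in $Cap_\omega$ to $u\in\mathcal E(X,\omega)$, and let $F$ be continuous on $X\times[-1,0]$. Then:*

(1) $\int_XF(x,v(x))\,\omega_{u_j}^n\to\int_XF(x,v(x))\,\omega_u^n$ *uniformly in $v\in\mathcal P$.*

(2) $\int_XF(x,v_j(x))\,\omega_{u_j}^n\to\int_XF(x,v(x))\,\omega_u^n$ *whenever $v_j,v\in\mathcal P$ and $v_j\to v$ in $L^1(X)$.*

Since $\mathcal P$ is closed in $L^1(X)$, Theorem B follows by taking $F(x,t)=\psi(x)$ and $F(x,t)=\psi(x)(-t)^p$.

The idea is to prove the uniform assertion first, for $F(x,t)=t$. For bounded functions this is one application of the Cauchy-Schwarz inequality. The error made by truncating $u\le0$ at the level $-k$ is controlled by the integral of $\max(u,-k)/k$, and this function is itself a weight in $\mathcal P$. So the same inequality passes the smallness of this error from $u$ to $u_j$, and the main step of [X4] becomes the single line (2.1) below. General weights then come from the Stone-Weierstrass theorem. We use no induction on the degree and no comparison principle. Quasicontinuity plays no role beyond the standard facts listed in Section 2.

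The separate ingredients have precedents.

- Comparison with truncations is the scheme of [GZ1] and [X4].
- Lemma 1 is a Cauchy-Schwarz estimate of a familiar type; see [BL] and [BBGZ].
- The quantity in Lemma 2 is close to the normalized energy of truncations by which Darvas [DA] characterized $\mathcal E(X,\omega)$.
- Continuous functions of plurisubharmonic weights were considered in the local theory by Hiep [H].
- Smooth approximation is used as in our proof of (2) in the proofs of Theorem 5 in [X4] and Proposition 1.7 in [BBEGZ].

Our contribution is step (2.1) and the resulting direct estimate (2.2). In Section 3 we read off a rate of convergence from this estimate.

## 2. The Approximation Theorem for the Complex Monge-Ampère Operator

This section contains the proof of Theorem 1. We write $u^{(k)}=\max(u,-k)$ and use the following standard facts.

**(a)** *Stokes' theorem* ([BT1]; see also [GZ3]). Let $T=\omega_{a_1}\wedge\dots\wedge\omega_{a_{n-1}}$ with bounded $a_i\in PSH(X,\omega)$. For bounded $v\in PSH(X,\omega)$, the measure $\omega_v\wedge T$ is positive and has mass $V$. The bilinear form
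$$(f,g)\mapsto-\int_Xf\,dd^cg\wedge T=\int_Xdf\wedge d^cg\wedge T$$
is symmetric and positive semidefinite on the linear span of the bounded $\omega$-plurisubharmonic functions.

**(b)** *Definition of $\omega_u^n$* ([BT2]; Section 1.1 of [GZ1]). For $u\in PSH(X,\omega)$, the measure $\omega_u^n$ coincides with $\omega_{u^{(k)}}^n$ on $\{u>-k\}$ for every $k$, and it vanishes on $\{u=-\infty\}$. In particular its mass is at most $V$.

**(c)** *Mean value bound* [GZ2]. There is a constant $C_0>0$ such that $\int_X(\sup_Xu-u)\,\omega^n\le C_0$ for all $u\in PSH(X,\omega)$.

**(d)** *Regularization* [DE][BK]. Every function in $PSH(X,\omega)$ is the limit of a decreasing sequence in $PSH(X,\omega)\cap C^\infty(X)$.

Fact (c) serves only to normalize the sequence, and (d) is needed only for assertion (2).

For a finite signed Borel measure $\nu$ on $X$ we use the seminorm
$$\|\nu\|=\sup_{v\in\mathcal P}\Bigl|\int_Xv\,d\nu\Bigr|.$$
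We need three lemmas. The first deals with bounded functions.

**Lemma 1.** *If $a,b\in PSH(X,\omega)$ are bounded, then*
$$\|\omega_a^n-\omega_b^n\|^2\le nV\int_X(a-b)\,(\omega_b^n-\omega_a^n).$$

*Proof.* Put $T=\sum_{l=0}^{n-1}\omega_a^l\wedge\omega_b^{n-1-l}$ and $B(f,g)=-\int_Xf\,dd^cg\wedge T$. Since $\omega_a^n-\omega_b^n=dd^c(a-b)\wedge T$, we have
$$B(f,a-b)=\int_Xf\,(\omega_b^n-\omega_a^n).$$
For $v\in\mathcal P$ we also have
$$B(v,v)=\int_X(-v)\,(\omega_v-\omega)\wedge T\le\int_X\omega_v\wedge T=nV.$$
By (a) the Cauchy-Schwarz inequality $B(v,a-b)^2\le B(v,v)\,B(a-b,a-b)$ holds, and the lemma follows. $\square$

The second lemma bounds the truncation error. For $u\in PSH(X,\omega)$ with $u\le0$ and for $k\ge1$, set
$$e_k(u)=\int_X\frac{-u^{(k)}}k\ \omega_{u^{(k)}}^n.$$

**Lemma 2.** *We have $\|\omega_u^n-\omega_{u^{(k)}}^n\|\le e_k(u)$. If $u\in\mathcal E(X,\omega)$, then*
$$e_k(u)=\int_X\min(1,-u/k)\,\omega_u^n\longrightarrow0\quad\text{as }k\to\infty.$$

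*Proof.* Let $\alpha$ and $\beta$ be the restrictions of $\omega_u^n$ and $\omega_{u^{(k)}}^n$ to $\{u\le-k\}$. By (b), $\omega_u^n-\omega_{u^{(k)}}^n=\alpha-\beta$, and comparing total masses gives $\alpha(X)\le\beta(X)$. For $v\in\mathcal P$, both $\int_X v\,d\alpha$ and $\int_X v\,d\beta$ therefore lie in $[-\beta(X),0]$, so $\|\alpha-\beta\|\le\beta(X)$. The function $-u^{(k)}/k=\min(1,-u/k)$ is nonnegative and equals $1$ on $\{u\le-k\}$, so $\beta(X)\le e_k(u)$.

If $u\in\mathcal E(X,\omega)$, then $\alpha(X)=\beta(X)$, which gives the formula for $e_k(u)$. The limit follows by dominated convergence, since $u>-\infty$ almost everywhere for $\omega_u^n$. $\square$

The third lemma passes from the weights $v$ to the weights $F(x,v)$.

**Lemma 3.** *Let $\mu_j,\mu$ be positive Borel measures of mass at most $V$ with $\|\mu_j-\mu\|\to0$. Then for every continuous $F$ on $X\times[-1,0]$,*
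$$\int_XF(x,v(x))\,d\mu_j\longrightarrow\int_XF(x,v(x))\,d\mu\quad\text{uniformly in }v\in\mathcal P.$$

*Proof.* The functions $F$ with this property form a linear space that is closed under uniform limits. The functions $e^{g(x)+mt}$, with $g\le0$ smooth and $m=0,1,2,\dots$, span an algebra which contains the constants and separates points. By the Stone-Weierstrass theorem it suffices to treat $F=e^{g(x)+mt}$.

Choose $A\ge1$ with $dd^cg-m\omega\ge-A\omega$. For every $v\in\mathcal P$, the function $h=g+mv$ satisfies $h\le0$ and $dd^ch\ge-A\omega$. Hence
$$dd^ce^h\ge-Ae^h\omega\ge-A\omega,$$
where the first inequality is the chain rule for smooth $h$ and follows by local convolution in general. Thus $A^{-1}e^h-1\in\mathcal P$. Since also $-1\in\mathcal P$, we get
$$\Bigl|\int_Xe^h\,d(\mu_j-\mu)\Bigr|\le2A\,\|\mu_j-\mu\|,$$
and $A$ does not depend on $v$. $\square$

*Proof of Theorem 1.* By (c) and Chebyshev's inequality, $u_j\ge\sup_Xu_j-2C_0/V$ on a set of $\omega^n$-measure at least $V/2$. As $\omega^n\le Cap_\omega$, for large $j$ this set contains a point where $u_j\le u+1$. So the $u_j$ are uniformly bounded above, and after subtracting a common constant we may assume that $u_j,u\le0$.

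Let $w\le0$ be any function in $PSH(X,\omega)$ and let $k\ge1$. Put
$$a=u^{(k)},\qquad b=w^{(k)},\qquad J=\int_X|a-b|\,(\omega_a^n+\omega_b^n).$$
Lemma 1 gives $\|\omega_a^n-\omega_b^n\|\le\sqrt{nVJ}$. Since $a/k\in\mathcal P$, the same bound controls the truncation error of $w$:
$$e_k(w)=\int_X\frac{-b}k\,\omega_b^n\le\int_X\frac{-a}k\,\omega_b^n+\frac Jk\le e_k(u)+\sqrt{nVJ}+\frac Jk.\tag{2.1}$$
By Lemma 2 and the triangle inequality,
$$\|\omega_w^n-\omega_u^n\|\le e_k(w)+\sqrt{nVJ}+e_k(u)\le2e_k(u)+2\sqrt{nVJ}+\frac Jk.\tag{2.2}$$
Next, $\omega_a^n\le k^n\omega_{a/k}^n\le k^nCap_\omega$, and likewise for $b$. Moreover $|a-b|\le k$ everywhere, and $|a-b|\le\delta$ outside $\{|w-u|>\delta\}$. Hence for every $\delta>0$,
$$J\le2V\delta+2k^{n+1}\,Cap_\omega(|w-u|>\delta).\tag{2.3}$$

Now take $w=u_j$. For fixed $k$, (2.3) shows that $J\to0$ as $j\to\infty$, so (2.2) gives
$$\limsup_{j\to\infty}\|\omega_{u_j}^n-\omega_u^n\|\le2e_k(u).$$
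By Lemma 2 the right-hand side tends to $0$ as $k\to\infty$. Thus $\|\omega_{u_j}^n-\omega_u^n\|\to0$, and Lemma 3 yields (1).

In view of (1), assertion (2) follows once we show that
$$L(v)=\int_XF(x,v(x))\,\omega_u^n$$
is continuous on $\mathcal P$ for the $L^1$ topology. By (d) and dominated convergence, for each integer $k\ge1$ there is a smooth $\phi_k\in PSH(X,\omega)$ with
$$\phi_k\ge u^{(k)}\qquad\text{and}\qquad\int_X(\phi_k-u^{(k)})\,\omega_{u^{(k)}}^n\le\frac1k.$$
Lemmas 1 and 2 give $\|\omega_{\phi_k}^n-\omega_u^n\|\le\sqrt{nV/k}+e_k(u)\to0$. By Lemma 3, $L$ is the uniform limit on $\mathcal P$ of the functionals $v\mapsto\int_XF(x,v(x))\,\omega_{\phi_k}^n$. Each of these is $L^1$-continuous, because $\omega_{\phi_k}^n$ has bounded density and $F$ is bounded and uniformly continuous. Hence $L$ is continuous, which proves (2). $\square$

## 3. Stability of Complex Monge-Ampère Measures

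Estimates (2.2) and (2.3) hold for any two nonpositive $\omega$-plurisubharmonic functions $u$ and $w$. When $u$ has finite energy they give a Hölder estimate, with no energy assumption on $w$.

**Theorem 2 (Stability Theorem).** *Let $0<p\le1$, and let $u\in\mathcal E(X,\omega)$ satisfy $u\le0$ and $M=\int_X(-u)^p\,\omega_u^n<\infty$. Suppose that $w\in PSH(X,\omega)$, $w\le0$, and $Cap_\omega(|w-u|>\delta)\le\delta$ for some $0<\delta\le1$. Then*
$$\sup_{v\in\mathcal P}\Bigl|\int_Xv\,(\omega_w^n-\omega_u^n)\Bigr|\le(2M+C)\,\delta^{\frac p{n+1+2p}},$$
*where $C$ depends only on $n$ and $V$.*

*Proof.* Take $k=\delta^{-1/(n+1+2p)}\ge1$. Since $\min(1,s)\le s^p$ for $s\ge0$, Lemma 2 gives $e_k(u)\le Mk^{-p}$. By (2.3),
$$J\le2(V+1)\,k^{n+1}\delta=2(V+1)\,k^{-2p}.$$
Inserting both bounds in (2.2) proves the estimate with $C=2\sqrt{2nV(V+1)}+2(V+1)$. $\square$

## References

[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, *Kähler-Einstein metrics and the Kähler-Ricci flow on log Fano varieties.* J. Reine Angew. Math. **751** (2019), 27-89.

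[BBGZ] R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, *A variational approach to complex Monge-Ampère equations.* Publ. Math. IHÉS **117** (2013), 179-245.

[BK] Z. Błocki and S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds.* Proc. Amer. Math. Soc. **135** (2007), 2089-2093.

[BL] Z. Błocki, *Uniqueness and stability for the complex Monge-Ampère equation on compact Kähler manifolds.* Indiana Univ. Math. J. **52** (2003), 1697-1701.

[BT1] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions.* Acta Math. **149** (1982), 1-40.

[BT2] E. Bedford and B. A. Taylor, *Fine topology, Šilov boundary, and $(dd^c)^n$.* J. Funct. Anal. **72** (1987), 225-251.

[DA] T. Darvas, *Weak geodesic rays in the space of Kähler potentials and the class $\mathcal E(X,\omega)$.* J. Inst. Math. Jussieu **16** (2017), 837-858.

[DDL1] T. Darvas, E. Di Nezza and C. H. Lu, *Monotonicity of nonpluripolar products and complex Monge-Ampère equations with prescribed singularity.* Anal. PDE **11** (2018), 2049-2087.

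[DDL2] T. Darvas, E. Di Nezza and C. H. Lu, *Relative pluripotential theory on compact Kähler manifolds.* arXiv:2303.11584.

[DE] J.-P. Demailly, *Regularization of closed positive currents and intersection theory.* J. Algebraic Geom. **1** (1992), 361-409.

[DH] S. Dinew and P. H. Hiep, *Convergence in capacity on compact Kähler manifolds.* Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **11** (2012), 903-919. Numbering as in arXiv:0904.4140.

[GZ1] V. Guedj and A. Zeriahi, *The weighted Monge-Ampère energy of quasiplurisubharmonic functions.* J. Funct. Anal. **250** (2007), 442-482.

[GZ2] V. Guedj and A. Zeriahi, *Intrinsic capacities on compact Kähler manifolds.* J. Geom. Anal. **15** (2005), 607-639.

[GZ3] V. Guedj and A. Zeriahi, *Degenerate complex Monge-Ampère equations.* EMS Tracts in Mathematics **26**, 2017.

[H] P. H. Hiep, *Convergence in capacity and applications.* Math. Scand. **107** (2010), 90-102.

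[X1] Y. Xing, *Continuity of the complex Monge-Ampère operator.* Proc. Amer. Math. Soc. **124** (1996), 457-467.

[X2] Y. Xing, *Convergence in capacity.* Ann. Inst. Fourier **58** (2008), 1839-1861.

[X3] Y. Xing, *A strong comparison principle of plurisubharmonic functions with finite pluricomplex energy.* Umeå University, Research Reports, No. 1, 2007.

[X4] Y. Xing, *Continuity of the complex Monge-Ampère operator on compact Kähler manifolds.* Math. Z. **263** (2009), 331-344. Numbering as in the arXiv version of March 2007.
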